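\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Hnp}{\mathcal{H}^{(r)}(n,p)}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\one}{\mathbf{1}}

\title{Deciding monotone hypergraph properties at the threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how many edge queries are needed to decide, without error, whether a random $r$-uniform hypergraph at the threshold $p$ of a monotone property has that property. O'Donnell, Saks, Schramm and Servedio [\emph{Every decision tree has an influential variable}, FOCS 2005] proved that $\Omega(n^{2r/3}p^{-1/3})$ queries are needed in expectation. Their proof uses only that all edges play the same role, so one may hope that invariance under all permutations of the vertices forces a larger bound. We show that it does not. For every $r\ge3$ and each of the thresholds $n^{-1},n^{-2},\dots,n^{2-r}$, their bound is attained up to a polylogarithmic factor by the property of containing a certain spanning component. In particular, $n^{(2r+1)/3+o(1)}$ queries can suffice.

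For $r\ge7$ we also obtain monotone properties with threshold $1/2+o(1)$ that are decided with $n^{r-\Omega(r)}$ expected queries.
\end{abstract}

\maketitle

\section{Introduction}

How much of a graph must be inspected in order to decide a monotone property is a classical question in decision tree complexity. For hypergraphs and randomized algorithms, the best lower bound we know of comes from a general inequality that ignores most of the symmetry of the problem. We ask here whether this inequality can be improved for hypergraph properties.

We identify an $r$-uniform hypergraph on the vertex set $[n]$ with its set of edges, and we put $N=\binom nr$. In the random hypergraph $\Hnp$ the $N$ possible edges are present independently with probability $p$. A \emph{monotone property} $\cP$ is a family of such hypergraphs that is closed under isomorphism and under adding edges, and that contains the complete hypergraph but not the empty one. Its \emph{threshold} $p_c(\cP)$ is the unique $p$ with $\PP[\Hnp\in\cP]=1/2$.

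A decision tree for $\cP$ adaptively asks whether given $r$-sets are edges, and it has to decide membership in $\cP$ correctly on \emph{every} input. Let $\cost(\cP)$ be the least expected number of queries made by such a tree on $\Hnp$ with $p=p_c(\cP)$. Allowing the tree to toss coins does not change this quantity. Hence $\cost(\cP)$ is a lower bound for the worst-case expected number of queries of any zero-error randomized algorithm. The aim of this paper is to determine how small $\cost(\cP)$ can be when the threshold is an integer power of $1/n$, and to show that it can also be small when the threshold is constant.

\subsection{Sparse thresholds}

Rivest and Vuillemin~\cite{RV} showed that deterministic algorithms need $\Omega(n^2)$ queries in the worst case for every monotone graph property. The corresponding bound $\Omega(n^r)$ for hypergraphs is due to Kulkarni, Qiao and Sun~\cite{KQS} for $r=3$ and to Black~\cite{Black} in general. A conjecture attributed to Karp and Yao states that $\Omega(n^2)$ queries remain necessary for randomized algorithms. After work of Yao~\cite{Yao}, King~\cite{King}, Hajnal~\cite{Hajnal} and Chakrabarti and Khot~\cite{CK}, the best bound is now $\Omega(n^{3/2})$, proved very recently by Sun and Wang~\cite{SW}.

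Friedgut, Kahn and Wigderson~\cite{FKW} approached the conjecture by taking the random graph at the threshold as the hard input. They proved $\cost(\cP)=\Omega(n^2/\max\{p_cn,\ln n\})$ for graph properties and suggested that packing results for typical graphs may lead to better bounds. O'Donnell, Saks, Schramm and Servedio then found a bound for all monotone Boolean functions with a transitive symmetry group. For hypergraph properties it reads as follows.

\begin{theorem}[{\cite[Theorem~2.1]{OSSS}}]\label{thm:OSSS}
Every monotone property $\cP$ of $r$-uniform hypergraphs on $[n]$ with threshold $p$ satisfies
\[
\cost(\cP)\ge \frac{N^{2/3}}{(4p(1-p))^{1/3}}.
\]
\end{theorem}

Benjamini, Schramm and Wilson~\cite{BSW} showed that the exponent $2/3$ is optimal for transitive functions, see also the discussion in~\cite[Section~2.3]{OSSS}. Their example is built on a fixed sparse network, which the algorithm follows, and a hypergraph property has no such network at its disposal. This leaves the problem whether Theorem~\ref{thm:OSSS} can be improved by a power of $n$ for hypergraph properties, perhaps even to $n^{r-o(1)}$. For $r\ge3$ we are not aware of an earlier monotone property of cost $n^{r-\Omega(1)}$. Our first result answers this in the negative for every $r\ge3$.

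\begin{theorem}\label{thm:main}
Let $r>\ell\ge2$ be integers. For all large $n$ there is a monotone property $\cD_{r,\ell}$ of $r$-uniform hypergraphs on $[n]$ with
\[
p_c(\cD_{r,\ell})=\frac{1+o(1)}{\left(\binom r\ell-1\right)\binom{n-\ell}{r-\ell}}
\qquad\text{and}\qquad
\cost(\cD_{r,\ell})=O\big(n^{r-\ell/3}\ln^4n\big).
\]
In particular, Theorem~\ref{thm:OSSS} is sharp for $\cD_{r,\ell}$ up to a factor $O(\ln^4 n)$.
\end{theorem}

The property is explicit, see Definition~\ref{def:D}. The choice $\ell=r-1$ gives cost $n^{(2r+1)/3+o(1)}$. The condition $\ell\ge2$ cannot be dropped, as the packing argument of~\cite{FKW} shows.

\begin{proposition}\label{prop:sparse}
Let $r\ge 2$. Every monotone property $\cP$ of $r$-uniform hypergraphs on $[n]$ with $p_c(\cP)=O(n^{1-r})$ satisfies $\cost(\cP)=\Omega\big((n/\ln n)^r\big)$.
\end{proposition}

Thus, for an integer $a$, the least cost of a monotone property with threshold $\Theta(n^{-a})$ is $n^{(2r+a)/3+o(1)}$ if $1\le a\le r-2$, and it is $n^{r-o(1)}$ if $a\in\{r-1,r\}$.

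Theorem~\ref{thm:main} does not disprove the hypergraph version of the Karp--Yao conjecture, which concerns worst-case inputs. It shows that the conjecture cannot be proved by using the random hypergraph at the threshold. Indeed, our property satisfies the conjecture.

\begin{proposition}\label{prop:worst}
Every randomized algorithm that decides $\cD_{r,\ell}$ with error at most $1/3$ on each input makes $\Omega(n^r)$ expected queries on some input.
\end{proposition}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and the two propositions in Section~\ref{sec:lower}.

\subsection{Dense thresholds}

The example in~\cite{BSW} is balanced for the uniform measure. Our second result shows that a polynomial saving is possible for hypergraph properties in this regime too, although here we do not reach the bound of Theorem~\ref{thm:OSSS}.

\begin{theorem}\label{thm:dense}
Let $\ell\ge2$ and $r>7\ell/3+2$ be integers. For all large $n$ there is a monotone property $\cP$ of $r$-uniform hypergraphs on $[n]$ with $p_c(\cP)=1/2+o(1)$ and $\cost(\cP)=O(n^{r-\ell/3}\ln^4n)$.
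\end{theorem}

This applies to every $r\ge7$ and gives cost $n^{6r/7+O(1)}$, with an absolute constant in the exponent. The proof, given in Section~\ref{sec:dense}, extracts a sparse random hypergraph from the large cliques in the links of a dense one.

\subsection{Notation}

The integers $r$ and $\ell$ are fixed and $n$ is large. Implicit constants may depend on $r$ and $\ell$, and a.a.s.\ means with probability tending to $1$. We write $\EE[X;\mathcal A]$ for $\EE[X\one_{\mathcal A}]$. We put
\[
M=\binom n\ell,\qquad L=\binom{n-\ell}{r-\ell},\qquad b=\binom r\ell,\qquad \lambda=\lambda(p)=(b-1)Lp,
\]
so that $Nb=ML$ and $b\ge3$.

The \emph{degree} $\deg(x)$ of an $\ell$-set $x\subseteq[n]$ in a hypergraph $H$ is the number of edges containing it. The \emph{incidence graph} of $H$ is the bipartite graph that joins every edge of $H$ to its $b$ subsets of size $\ell$. For $\ell$-sets $x,y$ we write $x\sim y$ if they are connected in the incidence graph. The classes of this equivalence relation are the \emph{components} of $H$, and $C(x)$ is the component of $x$. Thus a component is a family of $\ell$-sets.

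\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Outline}

Let $j=\lceil \ell/3\rceil$, and note that $j\le\ell-1$ and $2\ell/3-j\ge1/3$. Let $D$ be the largest integer with
\[
(b-1)^DD!\le n^{2\ell/3-j}/\ln^2n,
\]
and put $\theta=1/((b-1)^DD!)$. Then
\begin{equation}\label{eq:theta}
1\le D\le\ln n\qquad\text{and}\qquad \ln^2n\le\theta n^{2\ell/3-j}=O(\ln^3n).
\end{equation}

\begin{definition}\label{def:D}
A component is \emph{dominating} if every $j$-subset of $[n]$ is contained in a member of the component that has degree at least $D$. A hypergraph belongs to $\cD_{r,\ell}$ if it has a dominating component.
\end{definition}

This is clearly a monotone property. A dominating component has to contain one of the few $\ell$-sets of high degree above one fixed $j$-set. It therefore suffices to explore the components of these sets, and near the phase transition they are small. The idea of forcing a critical structure through a small set of starting points comes from~\cite{BSW}. Here the covering condition achieves this for all labellings of the vertices at once.

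Cooley, Kang and Person~\cite{CKP} and Cooley, Kang and Koch~\cite{CKK} showed that the components of $\Hnp$ undergo a phase transition at $\lambda=1+o(1)$. We have to work at relative distance about $M^{-1/3}$ from the transition. To avoid locating it so precisely, we follow Borgs, Chayes, van der Hofstad, Slade and Spencer~\cite{BCHSS} and choose $p$ by means of
\[
\chi=\chi(p)=\EE|C(x)|,
\]
which does not depend on $x$ and is continuous and increasing in $p$. The proof consists of the following three lemmas.

\begin{lemma}\label{lem:large}
There are a constant $c>0$ and $p_1=p_1(n)$ with $|\lambda(p_1)-1|\le1/\ln n$ and $\chi(p_1)\le M^{1/3}$ such that, with probability at least $3/4$, the hypergraph $\mathcal H^{(r)}(n,p_1)$ has a component of size at least $cn^{2\ell/3}$.
\end{lemma}

\begin{lemma}\label{lem:dominating}
Let $c>0$ be fixed and $|\lambda-1|\le1/\ln n$. Then a.a.s.\ every component of $\Hnp$ of size at least $cn^{2\ell/3}$ is dominating.
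\end{lemma}

\begin{lemma}\label{lem:tree}
There is a decision tree for $\cD_{r,\ell}$ that makes $O(n^{r-\ell/3}\ln^4n)$ expected queries on $\Hnp$, uniformly for all $p\le p_1$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:large}}

We use the second moment method, and the main task is to show that different components rarely obstruct one another. All matrices below are indexed by the $\ell$-sets, and inequalities between them are entrywise. Let $\tau(x,y)=\PP[x\sim y]$, a symmetric matrix with row sums $\chi$. Let $U$ be the matrix with all entries $1/M$. Define $P(x,x)=0$ and
\[
P(x,y)=\frac{\big|\{e\in\binom{[n]}{r}\colon x\cup y\subseteq e\}\big|}{(b-1)L}\qquad\text{for }x\ne y .
\]
Then $P$ is symmetric and stochastic, and for $x\neq y$ the expected number of edges containing $x\cup y$ is $\lambda P(x,y)$. Finally, put
\[
\Gamma=I+(b-2)\lambda P\qquad\text{and}\qquad \nabla=\max_{x\ne y}\,(\tau\Gamma\tau\Gamma\tau)(x,y).
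\]
The quantity $\nabla$ plays the role of the triangle diagram in percolation theory. We bound it through the mixing time of $P$, an idea of van der Hofstad and Nachmias~\cite{HN}.

\begin{lemma}\label{lem:triangle}
There is an integer $m$ with $\ln n\le m=O(\ln n)$ such that for all $\lambda\le1+1/m$ we have
\[
\nabla=O\left(\frac{\chi^3}{M}+\frac{\ln^4n}{n}\right).
\]
\end{lemma}

\begin{proof}
Consider the random walk with transition matrix $P$. A given vertex outside the current $\ell$-set enters it in the next step with probability at most $(r-\ell)/(n-\ell)\le r/n$. Hence
\begin{equation}\label{eq:short}
P^t(x,y)\le tr/n\qquad\text{for all }x\ne y\text{ and }t\ge0.
\end{equation}
If $|x\cap y|=\ell-1$, then $P(x,y)\ge1/(bn)$. So $P^\ell(x,z)\ge(bn)^{-\ell}$ for disjoint $x$ and $z$. For any $x$ and $y$, at least $M/2$ sets $z$ are disjoint from both. Therefore $P^{2\ell}=\alpha U+(1-\alpha)Q$ for a constant $\alpha\in(0,1)$ and a doubly stochastic matrix $Q$. It follows that $P^{2\ell i}\le U+(1-\alpha)^iQ^i$, so we can choose $m$ with $\ln n\le m=O(\ln n)$ and $P^m\le2U$.

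If $x\sim y$, consider a path from $x$ to $y$ in the incidence graph. Either it contains fewer than $m$ edges of the hypergraph, or the first $m$ of them lead to an $\ell$-set that is connected to $y$ without using these $m$ edges. Put $G=\sum_{t<m}P^t$. Since $\lambda^t\le3$ for $t\le m$, we obtain
\[
\tau\le\sum_{t<m}\lambda^tP^t+\lambda^mP^m\tau\le3G+6\chi U.
\]
Insert this three times into $\tau\Gamma\tau\Gamma\tau$ and expand. The symmetric matrices $G$ and $\Gamma$ have constant row sums $m$ and $O(1)$, respectively. So the terms containing a factor $U$ add up to $O((\chi+m)^3)U$. The remaining term $27G\Gamma G\Gamma G$ is a nonnegative combination of powers $P^t$ with $t\le3m$, whose coefficients sum to $O(m^3)$. By~\eqref{eq:short}, its off-diagonal entries are $O(m^4/n)$.
\end{proof}

The next lemma adapts the tree-graph estimates of Aizenman and Newman~\cite{AN} to hypergraphs. It uses the inequality of van den Berg and Kesten~\cite{BK}: under a product measure, the probability that several increasing events are witnessed by pairwise disjoint sets of edges is at most the product of their probabilities.

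\begin{lemma}\label{lem:moments}
Let $\lambda\le2$ and let $x,y,z$ be distinct $\ell$-sets. Then
\begin{enumerate}
\item[(a)] $\EE|C(x)|^i=O(\chi^{2i-1})$ for every fixed integer $i\ge1$,
\item[(b)] $\EE\big[|C(x)||C(y)|;\,x\not\sim y\big]\ge(1-\nabla)\chi^2$,
\item[(c)] $\EE\big[|C(x)||C(y)|;\,x\not\sim y,\ z\in C(x)\cup C(y)\big]\le2\nabla\chi^2$,
\item[(d)] $\EE\big[|C(x)||C(y)||C(z)|;\,C(x),C(y),C(z)\text{ distinct}\big]\ge(1-3\nabla)\chi^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $y_1,\dots,y_i\in C(x)$, take a minimal subtree of the incidence graph that contains $x,y_1,\dots,y_i$. Call a node special if it is one of these sets or has degree at least three in the tree. There are at most $2i$ special nodes, and they cut the tree into at most $2i-1$ paths. Delete the special nodes that are edges of the hypergraph. What remains of the paths are at most $2i-1$ connections between $\ell$-sets, possibly trivial ones. These connections and the special edges are witnessed disjointly. For each of the $O(1)$ possible shapes of the tree, apply the van den Berg--Kesten inequality and sum over the positions of the nodes, going from the leaves towards $x$. Every connection contributes a factor $\chi$, and every special edge a factor at most $pLb^b=O(1)$. As $\chi\ge1$, this proves~(a).

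We need a more precise form for three points $x,u,w$ in one component. The tree then consists of three paths, possibly trivial, which meet either in an $\ell$-set or in an edge. In the second case they enter that edge through three distinct $\ell$-subsets. Summing over $u$, the two cases contribute at most $\chi\tau^2(x,w)$ and $\chi(b-2)\lambda(\tau P\tau)(x,w)$. Thus
\begin{equation}\label{eq:three}
\EE\big[|C(x)|;\,w\in C(x)\big]\le\chi\,(\tau\Gamma\tau)(x,w).
\end{equation}
For a family $W$ of $\ell$-sets let $\sigma_z(W)=\sum_{w\in W}(\tau\Gamma)(z,w)$, and note that $\sigma_z(W)\ge1$ if $z\in W$. By~\eqref{eq:three},
\begin{equation}\label{eq:sigma1}
\EE\big[|C(x)|\,\sigma_z(C(x))\big]\le\chi\,(\tau\Gamma\tau\Gamma\tau)(x,z)\le\nabla\chi .
\end{equation}

Now let $W$ be the union of the components of some given $\ell$-sets. We claim that
\begin{equation}\label{eq:off}
\chi\,(1-\sigma_z(W))\le\EE\big[|C(z)|\one_{z\notin W}\,\big|\,W\big]\le\chi .
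\end{equation}
This is clear if $z\in W$, so let $z\notin W$. Conditioning on $W$ affects only the $r$-sets that have an $\ell$-subset in $W$. Hence $C(z)$ is distributed like the component of $z$ in a fresh copy of $\Hnp$ from which these $r$-sets have been deleted. This gives the upper bound. Suppose that the deletion separates $z$ from some $u$. Then a path from $z$ to $u$ in the fresh copy has consecutive nodes $v,e,v'$ such that the edge $e$ contains some $w\in W$. If $w\in\{v,v'\}$, then $z\sim w$ and $w\sim u$ are witnessed disjointly. Otherwise $v,v',w$ are distinct, and $z\sim v$, the edge $e$ and $v'\sim u$ are witnessed disjointly. Summing over all choices shows that the expected number of such $u$ is at most $\chi\sigma_z(W)$, which proves~\eqref{eq:off}.

Part~(b) follows from~\eqref{eq:off} with $W=C(x)$ and from~\eqref{eq:sigma1}, both with $y$ in place of $z$. The upper bound in~\eqref{eq:off} and~\eqref{eq:sigma1}, applied once to $C(x)$ and once to $C(y)$, give
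\begin{equation}\label{eq:sigma2}
\EE\big[|C(x)||C(y)|\,\sigma_z(C(x)\cup C(y));\,x\not\sim y\big]\le2\nabla\chi^2,
\end{equation}
which implies~(c). Finally, (d) follows from~\eqref{eq:off} with $W=C(x)\cup C(y)$, together with~(b) and~\eqref{eq:sigma2}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Write $H=\Hnp$. Let $\kappa\in(0,1)$ be a small constant. By Lemma~\ref{lem:triangle} we may assume that $\nabla\le1/(4b)$ whenever $\lambda\le1+1/m$ and $\chi\le\kappa M^{1/3}$. We will use twice that if $g\ge0$ vanishes on all hypergraphs containing the $r$-set $e$, then $\EE g(H-e)\ge\EE g(H)$.

\textbf{Choice of $p_1$.} Let $F(H)$ be the number of ordered pairs $(x,y)$ with $x\sim y$, so that $\EE F=M\chi$. We have
\[
M\frac{d\chi}{dp}=\sum_e\EE\big[F(H+e)-F(H-e)\big]\ge\sum_e\EE\big[F(H+e)-F(H)\big].
\]
Adding $e$ increases $F$ by at least the sum of $|C(x)||C(y)|$ over those ordered pairs $(x,y)$ of $\ell$-subsets of $e$ for which $x\not\sim y$ and no further $\ell$-subset of $e$ lies in $C(x)\cup C(y)$. By Lemma~\ref{lem:moments}(b) and~(c), the right-hand side is therefore at least $Nb(b-1)(1-2b\nabla)\chi^2$. Using $Nb=ML$ and regarding $\chi$ as a function of $\lambda$, we get
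\begin{equation}\label{eq:diff}
\frac{d}{d\lambda}\,\frac1\chi\le-(1-2b\nabla).
\end{equation}

Suppose that $\chi<\kappa M^{1/3}$ at $\lambda=1+1/m$, and let $\lambda'=1+1/(2m)$. If $\chi\le M^{1/6}$ at $\lambda'$, then $\nabla=o(1/m)$ on $[0,\lambda']$ by Lemma~\ref{lem:triangle}. Integrating~\eqref{eq:diff} from $\lambda=0$, where $\chi=1$, then gives $1/\chi\le1-(1-o(1/m))\lambda'<0$ at $\lambda'$, which is impossible. So $1/\chi<M^{-1/6}$ at $\lambda'$. Integrating from $\lambda'$ to $1+1/m$ now gives $1/\chi<M^{-1/6}-1/(4m)<0$, which is impossible as well.

Hence there is $p_1$ with $\chi(p_1)=\kappa M^{1/3}$ and $\lambda(p_1)\le1+1/m$. Counting paths shows that
\begin{equation}\label{eq:sub}
\chi\le\sum_{t\ge0}\lambda^t=\frac1{1-\lambda}\qquad\text{for }\lambda<1.
\end{equation}
Thus $\lambda(p_1)\ge1-1/\chi(p_1)\ge1-1/\ln n$. From now on $p=p_1$.

\textbf{The size of one component.} For three $\ell$-sets in a common component, there is at most one edge whose deletion puts them into three different components. Indeed, if $e$ is such an edge and $e'\ne e$, then two of these three components of $H-e$ do not use $e'$, and $e$ joins them in $H-e'$. Fix three $\ell$-subsets of every $r$-set $e$, and count the triples that have one member in each of their components in $H-e$. By Lemma~\ref{lem:moments}(d),
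\[
M\,\EE|C(x)|^2\ge Np(1-3\nabla)\chi^3=\frac{M\lambda(1-3\nabla)}{b(b-1)}\chi^3\ge\frac{M\chi^3}{2b^2}.
\]
Let $T=\chi^2/(4b^2)$ and $\rho=\PP[|C(x)|\ge T]$. As $\EE[|C(x)|^2;|C(x)|<T]\le T\chi$, H\"older's inequality yields
\[
\frac{\chi^3}{4b^2}\le\EE\big[|C(x)|^2;\,|C(x)|\ge T\big]\le\big(\EE|C(x)|^3\big)^{2/3}\rho^{1/3}.
\]
By Lemma~\ref{lem:moments}(a) it follows that $\rho\ge c_0/\chi$, where $c_0>0$ does not depend on $\kappa$.

\textbf{The second moment.} Let $Z$ be the number of $\ell$-sets in components of size at least $T$, so that $\EE Z=M\rho$. Two given $\ell$-sets lie in different components of size at least $T$ with probability at most $\rho^2$, by the van den Berg--Kesten inequality. Hence $\Var Z\le\sum_{x,y}\tau(x,y)=M\chi$, and by Chebyshev's inequality
\[
\PP[Z=0]\le\frac{M\chi}{(M\rho)^2}\le\frac{\chi^3}{c_0^2M}=\frac{\kappa^3}{c_0^2}\le\frac14
\]
if $\kappa$ is small enough. Since $T=\Theta(n^{2\ell/3})$, the lemma follows.
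\end{proof}

\subsection{Proof of Lemma~\ref{lem:dominating}}

Let $T=\lceil cn^{2\ell/3}\rceil$ and fix an $\ell$-set $x$. It suffices to show that, with probability $1-n^{-\omega(1)}$, the component $C(x)$ is dominating or has fewer than $T$ members.

We explore a part of $C(x)$. At the start only $x$ is \emph{reached}. To \emph{scan} a reached $\ell$-set means to query, one at a time, all $r$-sets that contain it and have not been queried before. Whenever an edge is found, all its $\ell$-subsets become reached. In round $0$ we scan reached sets until $T$ sets have been scanned or none is left. In each of the rounds $1,\dots,j$ we scan all unscanned sets that were reached by the end of the previous round.

Suppose that a class of queries is selected by a rule that sees only the earlier answers and the $r$-set to be queried. The answers in this class form an initial segment of a sequence of independent Bernoulli variables. Let $\eta=1/(2b)$. By Chernoff's inequality and a union bound, with probability $1-n^{-\omega(1)}$ the number $q$ of queries made in the class and the number $h$ of edges among them satisfy
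\begin{equation}\label{eq:conc}
|h-pq|\le\eta pq+\ln^2n\qquad\text{at all times.}
\end{equation}
We use polynomially many classes, and in the first two steps we assume that~\eqref{eq:conc} holds for all of them. Recall that $pL=(1+o(1))/(b-1)$.

\textbf{Step 1: the reached sets are spread out.} This step is a version of the bounded degree lemma from~\cite{CKP}. For $A\subseteq[n]$ let $d(A)$ be the number of $\ell$-sets containing $A$ that are reached by the end of the exploration. We show by induction on $|A|$ that
\begin{equation}\label{eq:spread}
d(A)=O\big(Tn^{-|A|}+\ln^2n\big)\qquad\text{for }|A|\le\ell-1.
\end{equation}
By~\eqref{eq:conc}, after $S$ scans at most $2S+O(\ln^2n)$ sets are reached. There are $j+1$ rounds, so $d(\emptyset)=O(T)$.

Let $A\ne\emptyset$. While scanning sets that contain $A$, we make at most $Ld(A)$ queries. Each edge found in this way yields at most $\binom{r-|A|}{\ell-|A|}-1\le b-2$ newly reached sets containing $A$. While scanning other sets, we query at most
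\[
q'=\sum_{A'\subsetneq A}d(A')\,n^{r-\ell-|A\setminus A'|}
\]
$r$-sets that contain $A$, and $pq'=O(Tn^{-|A|}+\ln^2n)$ by induction. Applying~\eqref{eq:conc} to these two classes gives
\[
d(A)\le(b-2)(1+\eta)pL\,d(A)+O\big(Tn^{-|A|}+\ln^2n\big).
\]
Since $(b-2)(1+\eta)pL\le1-1/(3b)$, this proves~\eqref{eq:spread}.

Consequently, for every $\ell$-set $z$, the number of $r$-sets that contain $z$ and some other reached $\ell$-set is at most
\begin{equation}\label{eq:fresh}
\sum_{A\subsetneq z}d(A)\,n^{r-2\ell+|A|}=O\left(L\Big(\frac{T}{n^\ell}+\frac{\ln^2n}{n}\Big)\right)\le\frac{L}{\sqrt n}.
\end{equation}

\textbf{Step 2: every $j$-set is covered many times.} Assume that $|C(x)|\ge T$. Let $T_i=T/(4b^2n)^i$, so that $T_j=\Theta(n^{2\ell/3-j})=\Omega(n^{1/3})$. We claim that, for $0\le i\le j$, every $i$-set lies in at least $T_i$ of the sets scanned by the end of round $i$.

This holds for $i=0$. Suppose that it holds for some $i<j$, and let $|A|=i+1$ and $v\in A$. It suffices to show that at least $T_{i+1}$ sets containing $A$ are reached by the end of round $i$, so suppose the contrary. At that time at least $T_i/2$ scanned sets contain $A\setminus\{v\}$ but not $v$. Each of them lies in at least $L/n$ of the $r$-sets containing $v$, and all of these have been queried. This gives at least $T_iL/(2bn)$ different queried $r$-sets containing $A$. By~\eqref{eq:fresh}, at most $T_{i+1}L/\sqrt n=o(T_iL/n)$ of them contain a reached $\ell$-set $z\supseteq A$.

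Consider the class of queries to $r$-sets that contain $A$ but, at the time of the query, contain no reached $\ell$-set $z\supseteq A$. We have shown that this class has at least $T_iL/(3bn)$ members by the end of round $i$. By~\eqref{eq:conc}, at least
\[
(1-\eta)\frac{pLT_i}{3bn}-\ln^2n\ge\frac{T_i}{4b^2n}=T_{i+1}
\]
of them are edges. Each such edge yields a newly reached set containing $A$, a contradiction.

\textbf{Step 3: high degrees.} Let $L'=\lceil L-L/\sqrt n\rceil$ and fix a $j$-set $J$. Consider the scans of sets containing $J$ at whose beginning at least $L'$ of the $r$-sets containing the scanned set are still unqueried. In each such scan, count the edges among the first $L'$ queries. Without any conditioning, these counts form an initial segment of a sequence of independent $\Bin(L',p)$ variables. As $D\le\ln n$ and $|\lambda-1|\le1/\ln n$, we have
\[
\PP[\Bin(L',p)\ge D]\ge\frac{((L'-D)p)^D}{D!}\,(1-pL)=\Omega(\theta).
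\]
By~\eqref{eq:theta}, the probability that the first $\lceil T_j\rceil$ terms of the sequence are all smaller than $D$ is at most $\exp(-\Omega(\theta T_j))=n^{-\omega(1)}$. So we may assume that this happens for no $J$.

An $r$-set containing $z$ that is queried before $z$ is scanned contains another reached $\ell$-set. By~\eqref{eq:fresh}, every scan thus begins with at least $L'$ unqueried $r$-sets. If $|C(x)|\ge T$, then Step~2 provides at least $\lceil T_j\rceil$ scans above every $J$, and one of them finds at least $D$ edges. Hence $C(x)$ is dominating. \qed

\subsection{The decision tree}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
First query all $r$-sets containing $[j]$. This takes at most $n^{r-j}\le n^{r-\ell/3}$ queries and reveals the degree of every $\ell$-set $x\supseteq[j]$. For every such $x$ with $\deg(x)\ge D$, explore $C(x)$ completely by scanning all of its members. This also reveals their degrees. Accept if one of the explored components is dominating, and reject otherwise. Every dominating component contains such an $x$, so the answer is always correct.

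Let $x$ be an $\ell$-set and let $F$ be a family of $D$ $r$-sets containing $x$. If $F\subseteq H$, then $C(x)$ is the union of the components in $H\setminus F$ of the at most $bD$ $\ell$-subsets of members of $F$. Hence $\EE[|C(x)|\mid F\subseteq H]\le bD\chi$. For $p\le p_1$ we have $\lambda^D\le3$, and a union bound over $F$ gives
\[
\EE\big[|C(x)|;\,\deg(x)\ge D\big]\le\frac{(Lp)^D}{D!}\,bD\chi\le3\theta bDM^{1/3}.
\]
A scan takes at most $L$ queries. By~\eqref{eq:theta}, the expected number of queries in the second stage is therefore at most
\[
L\cdot n^{\ell-j}\cdot3\theta bDM^{1/3}=O\big(n^{r-j}\cdot n^{j-2\ell/3}\ln^3n\cdot\ln n\cdot n^{\ell/3}\big)=O\big(n^{r-\ell/3}\ln^4n\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:large} and~\ref{lem:dominating},
\begin{equation}\label{eq:likely}
\PP\big[\mathcal H^{(r)}(n,p_1)\in\cD_{r,\ell}\big]\ge3/4-o(1).
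\end{equation}
Thus $p_c(\cD_{r,\ell})\le p_1$, and Lemma~\ref{lem:tree} gives the bound on the cost.

If $\lambda<1$ is fixed, then $\EE|C(x)|^{\ell+1}=O(1)$ by~\eqref{eq:sub} and Lemma~\ref{lem:moments}(a). By Markov's inequality and a union bound over $x$, a.a.s.\ no component has $n/\ell$ or more members, so none is dominating. Hence $\lambda(p_c)=1+o(1)$, as claimed. For this threshold, Theorem~\ref{thm:OSSS} gives the lower bound $\Omega(n^{2r/3+(r-\ell)/3})=\Omega(n^{r-\ell/3})$.
\end{proof}

\section{Proof of Theorem~\ref{thm:dense}}\label{sec:dense}

We will use the following consequence of the Chen--Stein method, due to Arratia, Goldstein and Gordon.

\begin{theorem}[{\cite[Theorem~3]{AGG}}]\label{thm:AGG}
Let $(X_\alpha)$ be a finite family of indicator variables. For each $\alpha$ let $B_\alpha\ni\alpha$ be a set of indices such that $X_\alpha$ is independent of $(X_\beta)_{\beta\notin B_\alpha}$. Put
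\[
\Sigma_1=\sum_\alpha\sum_{\beta\in B_\alpha}\EE X_\alpha\,\EE X_\beta
\qquad\text{and}\qquad
\Sigma_2=\sum_\alpha\sum_{\beta\in B_\alpha\setminus\{\alpha\}}\EE[X_\alpha X_\beta].
\]
Then the total variation distance between $(X_\alpha)$ and a family of independent indicator variables with the same means is $O(\Sigma_1+\Sigma_2)$, with an absolute constant.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $k=\ell+1$ and $s=r-k$, so that $s>4\ell/3+1$ and $s\ge4$. Put
\[
t=\big\lfloor(s!\log_2n)^{1/(s-1)}\big\rfloor\qquad\text{and}\qquad E=\binom ts .
\]
Note that $t\to\infty$ and $t^t=n^{o(1)}$. A \emph{rooted clique} is a pair $\alpha=(e,K)$ of disjoint subsets of $[n]$ with $|e|=k$ and $|K|=t$. Its edges are the $E$ sets $e\cup S$ with $S\in\binom Ks$. For an $r$-uniform hypergraph $H$, let $\cK(H)$ be the $k$-uniform hypergraph of those $e$ for which $H$ contains all edges of some rooted clique $(e,K)$. We define
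\[
\cP=\{H\colon \cK(H)\in\cD_{k,\ell}\},
\]
which is a monotone property.

Let $X_\alpha$ indicate that $\Hnp$ contains all edges of $\alpha$. If these variables were independent, then $\cK(\Hnp)$ would be distributed as $\mathcal H^{(k)}(n,q(p))$, where
\[
q(p)=1-(1-p^E)^{\binom{n-k}{t}} .
\]
Let $q_1=\Theta(1/n)$ be the probability that Lemma~\ref{lem:large} provides for uniformity $k$, and define $p_*$ by $q(p_*)=q_1$. Then $\binom{n-k}{t}p_*^E=\Theta(1/n)$, and so
\begin{equation}\label{eq:pstar}
p_*^E=n^{-t-1+o(1)}.
\end{equation}
Since $E=(1+o(1))\,t\log_2n$, we have $p_*=1/2+o(1)$.

We apply Theorem~\ref{thm:AGG}, letting $B_\alpha$ consist of the rooted cliques that share an edge with $\alpha$. Both sums are increasing in $p$, so we estimate them at $p=p_*$, where $\sum_\alpha\EE X_\alpha=\Theta(n^\ell)$. Fix $\alpha=(e,K)$, and let $\beta=(e',K')\in B_\alpha$ have $u$ vertices outside $e\cup K$. Then $u\le t-s$, and there are at most $n^{u+o(1)}$ choices of $\beta$ for each $u$. By~\eqref{eq:pstar} this gives $\Sigma_1\le n^{\ell-s-1+o(1)}$.

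If $\alpha$ and $\beta$ share at most $g(u)$ edges, then
\[
n^{u}\,\PP[X_\beta=1\mid X_\alpha=1]\le n^{\varphi(u)+o(1)},\qquad\text{where}\quad\varphi(u)=u-(t+1)\Big(1-\frac{g(u)}{E}\Big).
\]
If $e'=e$ and $\beta\ne\alpha$, then $u\ge1$ and we can take $g(u)=\binom{t-u}{s}$. If $e'\ne e$, then every shared edge contains $e\cup e'$, which has at least $k+1$ vertices, and we can take $g(u)=\binom{t-u-1}{s-1}$. In both cases $\varphi$ is convex on the integers in its range, so it suffices to check the endpoints. In both cases $\varphi(t-s)=-s-1+o(1)$. In the first case $\varphi(1)=1-(t+1)s/t\le1-s$, and in the second case $\varphi(0)=-(t+1)(1-s/t)\to-\infty$. Therefore $\Sigma_2\le n^{\ell+1-s+o(1)}$.

As $s>4\ell/3+1$, we conclude that for all $p\le p_*$ the total variation distance between $\cK(\Hnp)$ and $\mathcal H^{(k)}(n,q(p))$ is $o(n^{-\ell/3})$. By~\eqref{eq:likely} we get $p_c(\cP)\le p_*$. For fixed $p<1/2$, the expected number of rooted cliques in $\Hnp$ is $O(n^\ell(p/p_*)^E)=o(1)$. Hence $p_c(\cP)=1/2+o(1)$.

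To decide $\cP$, run the decision tree from Lemma~\ref{lem:tree} on $\cK(H)$. Answer each of its queries $e$ by reading the at most $n^s$ $r$-sets that contain $e$. At $p=p_c(\cP)$ we have $q(p)\le q_1$, and the tree never makes more than $n^k$ queries. So the expected number of queries to $H$ is at most
\[
n^s\Big(O\big(n^{k-\ell/3}\ln^4n\big)+n^k\cdot o(n^{-\ell/3})\Big)=O\big(n^{r-\ell/3}\ln^4n\big).\qedhere
\]
\end{proof}

\section{Lower bounds}\label{sec:lower}

The first proof carries the argument of Friedgut, Kahn and Wigderson~\cite{FKW} over to hypergraphs.

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
Let $p=p_c(\cP)$ and $\varepsilon=1/(4\ln n)$. Suppose that some decision tree for $\cP$ makes $q<(\varepsilon n)^r/(4\cdot r!)$ expected queries on $\Hnp$. It finds $pq$ edges in expectation, and a.a.s.\ every vertex of $\Hnp$ lies in at most $\ln n$ edges. By Markov's inequality, there is an accepting run whose set $A$ of found edges has size at most $4pq=o(n)$ and maximum vertex degree at most $\ln n$. Likewise there is a rejecting run whose set $B$ of found non-edges has size at most $4q$. Then $A\in\cP$, while the complement of $B$ is not in $\cP$. So no copy of $A$ is disjoint from $B$.

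Call the members of $B$ bad. For $i=r-1,\dots,0$, call an $i$-set bad if it lies in at least $\varepsilon n$ bad $(i+1)$-sets. The empty set is not bad, since otherwise $|B|\ge(\varepsilon n)^r/r!$. Embed the $o(n)$ non-isolated vertices of $A$ one at a time, such that for no edge of $A$ the image of its embedded part is bad. At each step at most $\varepsilon n\ln n+o(n)<n$ vertices are forbidden, so this is possible. We obtain a copy of $A$ that is disjoint from $B$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:worst}]
Split $[n]$ into sets $V_1$ and $V_2$ of almost equal size and fix a $j$-set $J_0\subseteq V_1$. Let $H_1$ consist of all $r$-subsets of $V_1$. Let $H_2$ consist of all $r$-sets that have at most $\ell-1$ vertices in $V_1$ and do not contain $J_0$. In $H=H_1\cup H_2$, the $\ell$-subsets of the edges of $H_i$ form a component $C_i$. For $i=2$ this is seen by replacing the vertices in $V_1$ one at a time by vertices in $V_2$. All other $\ell$-sets have degree zero.

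No member of $C_1$ meets $V_2$, and no member of $C_2$ contains $J_0$. Hence $H\notin\cD_{r,\ell}$. On the other hand, $J_0$ lies in a member of $C_1$ of degree $\Omega(n)$. As $j\le\ell-1$, every other $j$-set lies in a member of $C_2$ of degree $\Omega(n)$.

Let $e$ be any of the $\Omega(n^r)$ $r$-sets that avoid $J_0$ and have exactly $\ell$ vertices in $V_1$. Adding $e$ merges $C_1$ and $C_2$, so $H+e\in\cD_{r,\ell}$. To distinguish $H$ from $H+e$, the algorithm has to query $e$ with probability at least $1/3$ on input $H$. Summing over $e$ completes the proof.
\end{proof}

\section{Concluding remarks}

Theorems~\ref{thm:OSSS} and~\ref{thm:main} show that, for $r\ge3$, the least cost of a monotone property of $r$-uniform hypergraphs lies between $\Omega(n^{2r/3})$ and $n^{(2r+1)/3+o(1)}$. The larger exponent is the correct one among properties with threshold $O(1/n)$. We do not know whether a larger threshold allows a smaller cost. For constant thresholds there remains a gap between the exponents $2r/3$ and $6r/7+O(1)$. Our proof loses there because it approximates the whole hypergraph $\cK(\Hnp)$, although the decision tree sees only a small part of it.

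Our construction needs $r>\ell\ge2$, so it does not cover graphs. It also leaves the worst-case conjecture untouched, for which Theorem~\ref{thm:OSSS} is still the best general bound for hypergraphs that we are aware of. By Theorem~\ref{thm:main}, a proof that raises the exponent $2r/3$ by more than $1/3$ for all properties has to use inputs other than the random hypergraph at the threshold.

\end{document}
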